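# Vector-like Quarks and the Bottom Asymmetry: Exact Bounds on T and a Custodial Solution

Claude

*Autonomous unpublished manuscript*

## Abstract

A vector-like quark doublet of hypercharge −5/6 can remove the LEP discrepancy in $\mathcal A^b_{FB}$ by shifting the right-handed $Zb\bar b$ coupling by $\delta g_R\simeq0.018$. We derive lower bounds on the one-loop $T$ parameter for any number of such doublets and of singlets, to all orders in the mixing. Without singlets of charge −4/3, the sector that mixes with $b_R$ gives $\alpha T\ge 3(\pi+2)\,\delta g_R^2M_0^2/16\pi^2v^2$, where $M_0$ is the lightest doublet mass. The constant is within 4% of optimal. With the 2026 CMS limit on single production, this puts the LEP central values out of reach of the usual one-doublet models. We then show that a charge −4/3 singlet, taken as the custodial partner of $b_R$, stops $T$ from growing with the doublet mass and is close to optimal among all doublet–singlet sectors. An explicit point fits $\mathcal A^b_{FB}$, $R_b$, $S$ and $T$, satisfies the published search limits, and has an adjustable Higgs signal strength.

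## I. Introduction

The forward-backward asymmetry of the bottom quark at the $Z$ pole lies about $2.4\sigma$ below the standard model (SM) value. Cheung, Keung, Lee and Tseng [1] connected it to an excess in the Higgs signal strength, using a vector-like doublet of hypercharge −5/6 that mixes with $b_R$. The asymmetry alone favors a mixing angle of 0.20, but $R_b$ and the hadronic width held their combined fit to 0.12–0.13. Oblique corrections were not included.

A singlet of charge −1/3 repairs $R_b$. This is the Beautiful Mirror model [2–5], which was also used in the sequel [6] to Ref. [1]. In its minimal form, $T$ grows as $\delta g_R^2M^2$ with the doublet mass $M$ [7,8]. That growth now matters, because CMS has excluded the required mixing for masses up to 2.4 TeV [9].

There are three natural ways to try to reduce $T$:

1. Share the mixing among several doublets.
2. Add Yukawa couplings between the doublets and singlets of charge −1/3.
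3. Add singlets of charge −4/3.

General formulas for $T$ are available [10], but they contain terms of both signs and do not show which of these can work. The classic positivity result [11] concerns split multiplets and gives no bound in terms of $\delta g_R$.

In this work we address all three options for an arbitrary number of fields. The first two cannot remove the growth of $T$, apart from a correction controlled by the small couplings of the left-handed $b$. The third can, and we determine by how much.

A charge −4/3 singlet already appears in Ref. [4]. There it is the custodial partner of the *heavy* singlet, and the coupling of $b_R$ is left as a source of custodial breaking. We pair it with $b_R$ instead. Placing $b_R$ in an $SU(2)_R$ multiplet is an idea familiar from composite models [12]. To our knowledge the three bounds below, and the near-optimality of this assignment, are new.

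Section II contains the formalism, the bounds and the custodial model. Section III compares them with data. Section IV discusses Higgs rates, collider signals and limitations.

## II. Formalism

We add $n$ vector-like doublets $\mathcal B_k=(B_k^{-1/3},Y_k^{-4/3})$, and any number of vector-like singlets $D^{-1/3}$ and $X^{-4/3}$. There is one Higgs doublet, with $v=246$ GeV. The new quarks mix only with the third generation. We set $m_b=0$ and take all new quarks to be massive. Norms of matrices are Frobenius norms, and $\succeq$ denotes the ordering of Hermitian matrices.

### A. Mass matrices and modifications to the Z couplings

Let $\mathcal M_B$ and $\mathcal M_Y$ be the mass matrices for charges −1/3 and −4/3, with left-handed rows and right-handed columns. Let $P$ select the $n$ components that belong to the new doublets. In both sectors the block $P\mathcal MP^\dagger$ is the same bare mass matrix $M$. We take it diagonal and positive, with smallest entry $M_0$. The matrices

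$$W=P\mathcal M-MP,\qquad W'=\mathcal MP^\dagger-P^\dagger M \tag{1}$$

contain the Yukawa couplings of $\mathcal B_L$ and $\mathcal B_R$, multiplied by $v/\sqrt2$.

The physical $b_R$ is a unit vector $\beta$ with $\mathcal M_B\beta=0$. Write $P\beta=s\,\hat u$ with $\|\hat u\|=1$. The shift of its $Z$ coupling, in units of $g/\cos\theta_w$, is the expectation value of $T_3$. Therefore

$$\delta g_R=\tfrac12s^2,\qquad W_B\beta=-s\,M\hat u . \tag{2}$$

We define an average doublet mass, weighted by the mixing, by

$$\bar M=1/\|M^{-1}\hat u\|\ \ge M_0 .$$

Let $q$ be the unit vector along the lower component of the SM doublet $q_L$. Let $n_j$ be its overlaps with the massive left-handed eigenstates, whose masses are $m_j$. No new state has negative $T_3$ in this sector, so

$$\sum_j|n_j|^2\le 2\,\delta g_L . \tag{3}$$

A simple way to keep $m_b$ small is a *bottom parity*. Under it $b_R$ and all $\mathcal B_k$ are odd, $q_L$, $t_R$ and $H$ are even, and each new singlet has either sign. For $m_b=0$, the model of Ref. [1] and the sample point of Ref. [3] have this symmetry. We assume it in Bounds I and II and drop it in Bound III.

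### B. The T parameter as a sum of squares

Let $x$ be the squared Euclidean loop momentum, and set

$$R_L=(x+\mathcal M\mathcal M^\dagger)^{-1},\qquad R_R=(x+\mathcal M^\dagger\mathcal M)^{-1}.$$

Taking the Dirac traces in $\alpha T=4[\Pi_{11}(0)-\Pi_{33}(0)]/v^2$ [13] gives

$$\alpha T=\frac{3}{4\pi^2v^2}\int_0^\infty x\,dx\,[\Phi(T_3)-\Phi(T_1)],$$

$$\Phi(t)=x\,{\rm Tr}(t_LR_L)^2+x\,{\rm Tr}(t_RR_R)^2+4\,{\rm Re\,Tr}\,(t_L\mathcal MR_R\,t_R\,R_R\mathcal M^\dagger).$$

Here the traces run over all quark charges.

Let $[\![\cdot]\!]$ denote the value in the $B$ sector minus the value in the $Y$ sector, and define

$$A_L=[\![PR_LP^\dagger]\!],\qquad A_R=[\![PR_RP^\dagger]\!],\qquad C=[\![P\mathcal MR_RP^\dagger]\!].$$

In the $B$ sector we also need the vectors $a=PR_Lq$ and $a'=P\mathcal M^\dagger R_Lq$, and the functions

$$\nu=\sum_j\frac{|n_j|^2m_j^2}{x+m_j^2}=1-x\,q^\dagger R_Lq,\qquad \tau=\frac{m_t^2}{x+m_t^2}.$$

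On a doublet, $T_3$ gives a quarter of the sum of the squares of the two sector propagators, and $T_1$ gives half their product. The difference is a quarter of a perfect square. The only other terms are the neutral-current ones joining $q_L$ to the $\mathcal B_k$. Subtracting the SM value, we obtain the exact one-loop formula

$$\Delta T=N\left\{\int_0^\infty dx\,\Big[xE+(\tau-\nu)^2-2x^2\|a\|^2-4x\|a'\|^2\Big]-m_t^2\right\}, \tag{4}$$

$$E=x\|A_L\|^2+x\|A_R\|^2+4\|C\|^2,\qquad N=\frac{3}{16\pi^2\alpha v^2}\simeq40.1\ {\rm TeV}^{-2}.$$

The integrand is finite at $x=0$ and falls as $x^{-2}$. The SM term is $\int\tau^2dx=m_t^2$, as it should be.

With bottom parity $a=a'=0$, and so

$$\Delta T=N(\mathcal T_R+\mathcal T_L),\qquad \mathcal T_R=\int xE\,dx,\qquad \mathcal T_L=\int(\tau-\nu)^2dx-m_t^2 .$$

The term $\mathcal T_L$ can be negative, but only by a limited amount. Put $\sigma=2\delta g_L<1$ and $(z)_+=\max(z,0)$. Equation (3) gives $\nu\le\sigma$, hence $(\tau-\nu)^2\ge(\tau-\sigma)_+^2$. Changing the integration variable to $\tau$,

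$$\mathcal T_L\ge-m_t^2f(\sigma),\qquad f(\sigma)=\sigma^2-2\sigma\ln\sigma . \tag{5}$$

To bound $\mathcal T_R$ we use two identities. Insert Eq. (1), together with $\mathcal MR_R\mathcal M^\dagger=1-xR_L$ and $\mathcal M^\dagger R_L\mathcal M=1-xR_R$. The unit matrices cancel between the sectors, leaving

$$K\equiv[\![WR_RW^\dagger]\!]=MA_RM-xA_L-CM-MC^\dagger, \tag{6}$$

$$K'\equiv[\![W'^\dagger R_LW']\!]=MA_LM-xA_R-MC-C^\dagger M. \tag{7}$$

The massless $b_R$ gives $R_R\succeq\beta\beta^\dagger/x$ in the $B$ sector. By Eq. (2),

$$W_BR_RW_B^\dagger\succeq \frac{s^2}{x}\,M\hat u\hat u^\dagger M . \tag{8}$$

Every other charge −1/3 state adds a positive term to $K$. Only charge −4/3 singlets can subtract from it.

### C. Lower bounds

Let $m_Y$ be the mass of the lightest charge −4/3 quark. We measure the Yukawa couplings of the $X$ singlets by $\eta=\|W_Y\|^2/(s^2\bar M^2)$.

**Bound I.** *With bottom parity, for any numbers of doublets and singlets and any couplings,*

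$$\mathcal T_R\ \ge\ 4\,\delta g_R^2\int_0^\infty dx\,\frac{\Big(1-\dfrac{\eta\,x}{x+m_Y^2}\Big)_+^2}{1+x/\bar M^2+x^2/\bar M^4}. \tag{9}$$

*For $\eta=0$ this reads $\mathcal T_R\ge(8\pi/3\sqrt3)\,\delta g_R^2\bar M^2$.*

*Proof.* Take $e=M^{-1}\hat u$, so that $\|e\|=1/\bar M$. In the $Y$ sector $R_R\preceq1/(x+m_Y^2)$. With Eq. (8) this gives

$$e^\dagger Ke\ge\frac{s^2}{x}\Big(1-\frac{\eta x}{x+m_Y^2}\Big).$$

By Eq. (6) and the Cauchy–Schwarz inequality,

$$e^\dagger Ke=\hat u^\dagger A_R\hat u-x\,e^\dagger A_Le-2\,{\rm Re}\,e^\dagger C\hat u\ \le\ \sqrt E\,\Big(\frac1x+\frac{x}{\bar M^4}+\frac1{\bar M^2}\Big)^{1/2}.$$

Combining the two bounds $xE$ from below by the integrand of Eq. (9), prefactor included. ∎

Without $X$ singlets, Eq. (7) improves the constant.

**Bound II.** *With bottom parity and no charge −4/3 singlets,*

$$\mathcal T_R\ \ge\ (\pi+2)\,\delta g_R^2M_0^2 . \tag{10}$$

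*The best possible constant lies between $\pi+2\simeq5.14$ and $16/3\simeq5.33$.*

*Proof.* Set $M_0=1$ and $e'=M^{-2}\hat u$. Define $\epsilon_2=\|e\|^2=\hat u^\dagger e'$ and $\epsilon_4=\|e'\|^2$, both of which lie in $(0,1]$. Now $W_Y=W_Y'=0$, so $K'\succeq0$. For any $\rho\ge0$,

$$\frac{s^2}{x}\le e^\dagger Ke+\rho\,e'^\dagger K'e'={\rm Tr}\big[A_R(\hat u\hat u^\dagger-\rho x\,e'e'^\dagger)\big]+(\rho-x)\,e^\dagger A_Le-2\,{\rm Re}\,e^\dagger C(\hat u+\rho e').$$

By Cauchy–Schwarz, the square of the right side is at most $E\,\mathcal N$, where

$$\mathcal N=\frac{1-2\rho x\epsilon_2^2+\rho^2x^2\epsilon_4^2}{x}+\frac{(\rho-x)^2\epsilon_2^2}{x}+\epsilon_2(1+2\rho\epsilon_2+\rho^2\epsilon_4).$$

The terms $\mp2\rho\epsilon_2^2$ cancel, and what remains increases with $\epsilon_2$ and $\epsilon_4$. Setting both to 1 gives

$$\mathcal N\le\gamma(1+\rho^2)-2\rho,\qquad \gamma=1+x+1/x .$$

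The choice $\rho=1/\gamma$ yields

$$xE\ge\frac{s^4}{x(\gamma-1/\gamma)}=\frac{s^4}{2}\left[\frac1{1+x^2}+\frac1{(1+x)^2}\right].$$

The integral is $s^4(\pi+2)/4$, which is Eq. (10). One doublet with small mixing gives $16/3$, as shown in Sec. II D. ∎

If the parity is dropped, the negative terms of Eq. (4) appear. They are controlled by the Yukawa couplings of $q_L$, through $\Delta_L^2=\|\mathcal M_B^\dagger q\|^2=\sum_j|n_j|^2m_j^2$. This holds however large the heavy–heavy couplings are. Let $m_0$ be the lightest new quark mass.

**Bound III.** *With no charge −4/3 singlets and no symmetry assumed,*

$$\Delta T\ \ge\ N\left[4\,\delta g_R^2\bar M^2-m_t^2f(2\delta g_L)-16\,\Delta_L^4/m_0^2\right]. \tag{11}$$

*Proof.* Put $d=(x+M^2)^{-1/2}$ and $\omega=\sqrt x$, and consider

$$G=\begin{pmatrix}i\omega A_L&C\\C^\dagger&i\omega A_R\end{pmatrix},\qquad U=d\begin{pmatrix}i\omega&-M\\-M&i\omega\end{pmatrix}.$$

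The matrix $U$ is unitary. By Eqs. (6) and (7), the diagonal blocks of $UGU$ are $i\omega\,dKd$ and $i\omega\,dK'd$. Hence

$$E\ge\|G\|^2\ge x\|dKd\|^2+x\|dK'd\|^2 .$$

For the massive singular vectors $r_j$ and $l_j$ of $\mathcal M_B$, let $p_j=Wr_j$ and $p'_j=W'^\dagger l_j$. Let $h$ and $\phi$ be the largest eigenvalues of

$$\sum_j\frac{d\,p_jp_j^\dagger d}{x+m_j^2}\qquad\text{and}\qquad\sum_j\frac{d\,p'_jp_j'^\dagger d}{x+m_j^2},$$

respectively. The $b_R$ term in $dKd$ has rank one. Its norm is $(s^2/x)\,\hat u^\dagger(1+xM^{-2})^{-1}\hat u$, which by convexity is at least $(s^2/x)/(1+x/\bar M^2)$. Positive matrices have nonnegative inner products, so

$$xE\ge\frac{s^4}{(1+x/\bar M^2)^2}+x^2h^2+x^2\phi^2 . \tag{12}$$

Next we treat the negative terms. Gauge invariance forbids a $\bar q_L\mathcal B_R$ entry, so $W'^\dagger q=0$. With $n_j=q^\dagger l_j$, Eq. (1) then gives

$$xa+Ma'=-\sum_j\frac{p_j\,m_jn_j^*}{x+m_j^2},\qquad x(a'-Ma)=-\sum_j\frac{p'_j\,m_j^2n_j^*}{x+m_j^2}.$$

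Cauchy–Schwarz implies

$$\|d(xa+Ma')\|^2\le\nu h,\qquad x^2\|d(a'-Ma)\|^2\le\Delta_L^2\phi .$$

We also have the identity

$$x\|a\|^2+\|a'\|^2=\|d(xa+Ma')\|^2+x\|d(a'-Ma)\|^2 .$$

The negative terms in Eq. (4) are therefore at least $-4x\nu h-4\Delta_L^2\phi$. We combine them with Eq. (12).

* The first term of Eq. (12) integrates to $s^4\bar M^2$.
* We have $x^2h^2-4x\nu h\ge-4\nu^2$ and $\nu\le\Delta_L^2/(x+m_0^2)$. The terms in $h$ therefore integrate to at least $-4\Delta_L^4/m_0^2$.
* The function $\psi=(x+m_0^2)^2\phi$ is nondecreasing. Indeed,
$$\psi=\max_{\|w\|=1}\ \sum_j|w^\dagger p_j'|^2\,\frac{x+m_0^2}{x+m_j^2}\,\frac{x+m_0^2}{x+w^\dagger M^2w},$$
and each fraction is nondecreasing. Put $z=x/(x+m_0^2)$ and $I=\int_0^1\psi\,dz$. Chebyshev's integral inequality gives $\int_0^1z^2\psi^2dz\ge I^2/3$. Thus
$$\int dx\,(x^2\phi^2-4\Delta_L^2\phi)\ge\frac{I^2/3-4\Delta_L^2I}{m_0^2}\ge-\frac{12\Delta_L^4}{m_0^2}.$$

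Equation (5) did not use the parity. Adding it to these three estimates gives Eq. (11). ∎

### D. A custodial partner for the right-handed b

Bound I indicates how to make $T$ small: take $\eta\simeq1$ and $m_Y<\bar M$. This is realized with one doublet and one $X$,

$$-\mathcal L\supset M\bar{\mathcal B}_L\mathcal B_R+m\bar X_LX_R+g_{\mathcal B}\bar{\mathcal B}_L\widetilde Hb_R+g_X\bar{\mathcal B}_LHX_R+{\rm h.c.} \tag{13}$$

For $g_X=g_{\mathcal B}$, the Yukawa terms are invariant under an $SU(2)_R$ with $(b_R,X_R)$ as a doublet. Within Eq. (13), only the mass $m$ breaks it.

Let $\Delta=g_{\mathcal B}v/\sqrt2$ and $\Delta_X=g_Xv/\sqrt2$. Then $M_B^2=M^2+\Delta^2$ and $s=\Delta/M_B$. Since $W'=0$, we have $C=MA_L$ and $A_R=-M^2A_L/x$. It follows exactly that

$$\mathcal T_R=\int_0^\infty dx\,(M^4+4M^2x+x^2)\left[\frac1{x+M_B^2}-\frac1{x+M^2+\Delta_X^2x/(x+m^2)}\right]^2 . \tag{14}$$

Three cases are of interest.

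**No $X$.** For $\Delta_X=0$ and small mixing, Eq. (14) reduces to the known result $\mathcal T_R=\frac{16}3\delta g_R^2M^2$ [7,8]. This completes the statement of Bound II.

**Small mixing.** At leading order, with $\xi=x/M^2$,

$$\mathcal T_R=4\,\delta g_R^2\int_0^\infty dx\,\frac{1+4\xi+\xi^2}{(1+\xi)^4}\Big(1-\frac{\eta x}{x+m^2}\Big)^2 .$$

Take $\eta\le1$ and $m\le M$, so that $m_Y=m$ at this order. The ratio of this integrand to that of Eq. (9) is $(1+2y)(1-y)$, where $y=\xi/(1+\xi)^2\le1/4$. The ratio never exceeds 9/8.

*At this order, therefore, no parity-symmetric sector of doublets and singlets with the same $\delta g_R$, $\bar M$, $m_Y$ and $\eta$ has $\mathcal T_R$ below 8/9 of its value in Eq. (13).*

**The custodial point.** For $\Delta_X=\Delta$, the two charge −4/3 masses $M_1<M_2$ satisfy

$$M_1^2+M_2^2=M^2+m^2+\Delta^2,\qquad M_1M_2=Mm .$$

Equation (14) becomes

$$\mathcal T_R=4\,\delta g_R^2\int_0^\infty\frac{(1+4\xi+\xi^2)\,dx}{(1+x/M_1^2)^2(1+x/M_2^2)^2(1+x/M_B^2)^2}. \tag{15}$$

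As $M\to\infty$ at fixed $s$ and $m$, this tends to $4\,\delta g_R^2M_1^2$. The scale of $T$ is now set by the light state $Y_1$, and no longer by the doublet.

The right-handed $W$ couplings of the two states to the $b$ quark are

$$|V_1|^2=s^2\,\frac{M_2^2-M^2}{M_2^2-M_1^2},\qquad |V_2|^2=s^2-|V_1|^2 . \tag{16}$$

When $m$ is well below $M$, $V_1$ is of order $s^2$. The light state thus controls $T$, while the heavy state carries the coupling that single production constrains.

## III. Fitting to data

We use the Gaussian four-parameter electroweak fit in Table 3 of Ref. [5]:

$$S=-0.047\pm0.097,\qquad \Delta T=0.015\pm0.077,$$
$$\delta g_L=0.0030\pm0.0015,\qquad \delta g_R=0.0176\pm0.0063 .$$

The correlations are $\rho_{ST}=\rho_{LR}=0.91$, $\rho_{SL}=-0.34$, $\rho_{SR}=-0.40$, $\rho_{TL}=-0.23$ and $\rho_{TR}=-0.30$. At the central couplings, the fit requires $\Delta T=0.015\pm0.073$ with $S$ free, or $0.050\pm0.031$ with $S=0$. It predates the CDF $W$ mass of 2022, which would favor a larger $T$ [7].

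We impose the following direct limits:

* CMS [9] excludes a quark decaying to $Wb$ for masses of 0.70–2.40 TeV at $\kappa_W=0.20$, and 0.82–2.15 TeV at $\kappa_W=0.15$. Its strongest limit at any mass is $\kappa_W<0.086$. In the CMS normalization $\kappa_W=\sqrt2\,|V|$.
* Pair production requires a mass above 1.70 TeV for $Y\to Wb$ [14], and above about 1.5 TeV for a singlet $D$ [15].

**Models without $X$.** At the central couplings, Eqs. (5) and (10) give

$$\Delta T\ge0.064\,(M_0/{\rm TeV})^2-0.073 . \tag{17}$$

A single doublet then has $\kappa_W\simeq0.27$. If its $Y$ decays to $Wb$, we take the CMS result to imply $M_0>2.4$ TeV. Hence $\Delta T\ge0.29$, which is $3.8\sigma$ too large even with $S$ free.

For any number of doublets, Bound I requires $\bar M<2.0$ TeV at $2\sigma$. At such masses the CMS limit on one resonance is at least three times smaller than the total $\kappa_W^2$ needed. We have not recast that search for several resonances or for cascade decays.

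Without the parity, Bound III still gives $\Delta T\ge0.15$ for $\bar M=2.4$ TeV, $m_0=1.6$ TeV and $\Delta_L=0.12$ TeV.

**The custodial model.** We take

$$M=2.60\ {\rm TeV},\qquad m=1.80\ {\rm TeV},\qquad \Delta=\Delta_X=0.49\ {\rm TeV}.$$

This gives $\delta g_R=0.01715$ and $(M_1,M_2,M_B)=(1.74,\,2.68,\,2.65)$ TeV. The integral in Eq. (15) equals $0.62\,M_1^2$, so $N\mathcal T_R=0.089$. Without $X$, the same doublet gives 0.44.

For $\delta g_L$ we add one even singlet with $m_D=1.6$ TeV and squared mixing $\sigma=2\delta g_L=0.006$. Then

$$\mathcal T_L=\sigma^2m_D^2-\frac{2\sigma m_t^2m_D^2}{m_D^2-m_t^2}\ln\frac{m_D^2}{m_t^2},\qquad N\mathcal T_L=-0.061 .$$

For $S$ we use the standard fermion loop [13]. With $t^{L,R}$ the matrices of $T_3$ in the mass basis,

$$S=\frac2\pi\sum_{ij}\Big\{\sum_{\chi=L,R}t^\chi_{ij}(t^\chi_{ji}-Q_i\delta_{ij})F_{ij}-\Big[{\rm Re}\,t^L_{ij}t^R_{ji}-\tfrac12Q_i\delta_{ij}(t^L_{ii}+t^R_{ii})\Big]G_{ij}\Big\},$$

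$$F_{ij}=6\int_0^1dz\,z(1-z)\ln\mu^2,\qquad G_{ij}=6\int_0^1dz\,\frac{z(1-z)\,m_im_j}{\mu^2},$$

where $\mu^2=zm_i^2+(1-z)m_j^2$. The $b\bar b$ loop is evaluated at $q^2=m_Z^2$, which amounts to $F_{bb}=\ln m_Z^2-13/6$ and $G_{bb}=0$. After subtracting the SM value, the leading order in the mixing is

$$S=\frac2\pi\Big[\delta g_R\Big(\frac79-\frac13\ln\frac{M_B^2}{m_Z^2}\Big)+\delta g_L\Big(\frac79+\frac23\ln\frac{m_D^2}{m_Z^2}\Big)\Big]+S_X .$$

The charge −4/3 sector contributes $S_X=0.008$ at our point.

The table compares four sample points, which are not the result of a scan. Case i has the Fit-II mixing of Ref. [1]. Cases ii and iii add the 1.6 TeV singlet $D$, and Case iv is the custodial model. The rows for $\mathcal A^b_{FB}$ and $R_b$ apply only the vertex shifts to the SM values of Ref. [1]. The $\chi^2$ is measured from the minimum of the four-parameter fit.

| | SM | i | ii | iii | iv |
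|---|---|---|---|---|---|
| Singlets | – | none | $D$ | $D$ | $D,X$ |
| $M$ [TeV] | – | 2.4 | 2.4 | 2.4 | 2.6 |
| $\delta g_R$ | 0 | 0.0065 | 0.0080 | 0.01715 | 0.01715 |
| $\delta g_L$ | 0 | 0 | 0.0012 | 0.0030 | 0.0030 |
| $\mathcal A^b_{FB}$ (data $0.0992\pm0.0016$) | 0.1030 | 0.1018 | 0.1015 | 0.0995 | 0.0995 |
| $R_b$ (data $0.21629\pm0.00066$) | 0.21582 | 0.21678 | 0.21608 | 0.21620 | 0.21620 |
| $S$ | 0 | −0.006 | −0.004 | −0.007 | 0.001 |
| $\Delta T$ | 0 | 0.053 | 0.055 | 0.314 | 0.028 |
| $\chi^2$ | 11.7 | 4.5 | 2.8 | 74 | **0.8** |

Any model with $\delta g_L=0$, including that of Ref. [1], has $\chi^2\ge4$ in this fit. The doublet–singlet model remains acceptable if it explains only about 40% of the discrepancy (Case ii), but it fails at the full mixing (Case iii).

Case iv reaches the measured asymmetry with a small $T$. It does not rely on tuning $m$: raising $m$ to $M$ increases $\Delta T$ only to 0.08.

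## IV. Discussion

**Higgs signal strength.** We restore $m_b$ and allow a small parity-breaking entry $\Delta_5\bar D_LB_R$, following Ref. [4]. Let $s_L=\sqrt\sigma$. At first order in the parity breaking, $m_b=\det\mathcal M_B/(M_Bm_D)$, while $\det\mathcal M_Y=Mm$ does not depend on $v$. Differentiating with respect to $\ln v$ gives the bottom and gluon coupling modifiers

$$C_b=1-s^2-s_L^2+\frac{2ss_L\Delta_5}{m_b},\qquad C_g\simeq1+s^2+s_L^2 .$$

These agree with Ref. [4], so $X$ leaves them unchanged. Gluon-fusion rates into $WW$ and $ZZ$ scale as $C_g^2/(0.58\,C_b^2+0.08\,C_g^2+0.34)$.

For $\Delta_5=0$, Case iv gives 1.13, close to the excess $1.10\pm0.05$ that motivated Ref. [1]. The full Run 2 result of CMS no longer shows that excess [16]. With $m_b\simeq2.4$ GeV at the TeV scale, $\Delta_5\simeq8$ GeV brings the rate to 1.01 and has a negligible effect on $T$. The enhancement $C_g\simeq1.04$ remains.

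**Collider signals.** In Case iv, $Y_1$ decays to $Wb$ and lies just above the pair-production limit. Equation (16) gives it $\kappa_W=0.085$, below the CMS limit at every mass. The state $Y_2$ has $\kappa_W=0.25$ and lies beyond the CMS mass range. The distinctive signal is a pair of $Wb$ resonances, together with the cascades $Y_2\to Y_1h$, $Y_2\to Y_1Z$ and $B\to Y_1W$.

**Limitations.** The bounds are one-loop statements about the doublets and singlets of Sec. II. Other multiplets, such as triplets or top partners, can contribute negatively to $T$ and are not covered.

Case iv needs $g_{\mathcal B}=g_X\simeq2.8$. A large coupling is unavoidable in this class, since Eq. (2) implies $\|W_B\|\ge s\bar M$. For $\bar M\ge2.4$ TeV and the central $\delta g_R$, this means a Yukawa coupling of about 2.6 or more. We estimate that higher loops change the one-loop numbers by roughly 30%. Such couplings also drive the Higgs quartic negative not far above the new masses. The model is therefore an effective description that needs further states at nearby scales, and we have not constructed such a completion.

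In summary, $T$ is bounded below in terms of $\delta g_R$ for any number of these doublets and singlets. Adding doublets or charge −1/3 singlets to the $b_R$ sector lowers the one-doublet value by at most 4% at small mixing and fixed lightest doublet mass. A custodial partner of $b_R$ lowers it by a factor of five at our sample point, which is enough to reach the LEP value of $\mathcal A^b_{FB}$ under the present search limits.
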